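# A short proof of sure screening for varying-coefficient models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan, Ma and Dai proved that marginal B-spline regression has the sure screening property in ultra-high-dimensional varying-coefficient models. We give a short proof of their theorem under the same hypotheses. The square root of the screening statistic is the distance between two nested least-squares fits. One scalar Chernoff bound, the normal equations and the triangle inequality show that this distance concentrates. The argument also improves the exponent in the sure screening bound from $n^{1-4\kappa}L^{-3}$ to $n^{1-2\kappa}$, where $L$ is the number of basis functions and $\kappa$ measures the signal strength.

## 1. The theorem

We observe $n$ independent copies of $(Y,W,X_1,\dots,X_p)$, where
$$Y=m+\varepsilon,\qquad m=E[Y\mid W,X_1,\dots,X_p]=\beta_0(W)+\sum_{j=1}^p\beta_j(W)X_j .$$
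The active set is $\mathcal M_*=\{j\ge1:E\beta_j(W)^2>0\}$, and $s=|\mathcal M_*|$. Let $B_1,\dots,B_L$ be the normalized B-spline basis of a space $\mathcal S$ of splines of fixed degree $l$ on the compact support of $W$. The distribution, $p$, $s$ and $L$ may all depend on $n$.

Write $\langle f,g\rangle=E[fg]$, and write $\langle f,g\rangle_n$ for the sample mean of $fg$. The associated norm and seminorm are $\|\cdot\|$ and $\|\cdot\|_n$. The Euclidean norm is $|\cdot|$. For $1\le j\le p$, consider the nested spaces
$$V_0=\{a(W):a\in\mathcal S\}\ \subset\ V_j=\{a(W)+b(W)X_j:a,b\in\mathcal S\}.$$
For $0\le j\le p$, let $f_j$ minimize $\|Y-f\|$ over $f\in V_j$, and let $\hat f_j$ minimize $\|Y-f\|_n$ over $f\in V_j$. If the sample minimizer is not unique, any choice gives the same fitted values. The population utility, the sample utility and the selected set are
$$\tilde u_j=\|f_j\|^2-\|f_0\|^2,\qquad \hat u_j=\|\hat f_j\|_n^2-\|\hat f_0\|_n^2,\qquad \widehat{\mathcal M}_\tau=\{j\ge1:\hat u_j\ge\tau\}.$$
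Also put
$$a_0(W)=E[Y\mid W],\qquad b_j(W)=\frac{\operatorname{Cov}(X_j,Y\mid W)}{\operatorname{Var}(X_j\mid W)},\qquad a_j(W)=a_0(W)-b_j(W)E[X_j\mid W].$$

### Hypotheses

The following are conditions (i)–(vii) of Fan, Ma and Dai [1]. Their constants do not depend on $n$ or $j$.

* **(C1)** $0<h_1\le\operatorname{Var}(X_j\mid W)\le h_2$.
* **(C2)** $E[\operatorname{Cov}(X_j,Y\mid W)^2]\ge c_1Ln^{-2\kappa}$ for $j\in\mathcal M_*$, where $c_1,\kappa>0$.
* **(C3)** The density of $W$ lies between $T_1>0$ and $T_2$ on its support.
* **(C4)** Every $a_j$ and $b_j$ has an $r$th derivative that is Lipschitz of order $\alpha\in(0,1]$ with constant $M$, and $d=r+\alpha>1/2$.
* **(C5)** For $t\ge0$, $P(|X_j|>t\mid W)\le e^{1-(t/K_1)^{r_1}}$ and $P(|m|>t\mid W)\le e^{1-(t/K_2)^{r_2}}$. The constants are positive, with $r_1\ge2$ and $1/r_1+1/r_2\le1$.
* **(C6)** For $t\ge0$, $P(|\varepsilon|>t\mid W)\le e^{1-(t/K_3)^{r_3}}$. The constants are positive, with $1/r_1+1/r_3<1$.
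* **(C7)** $L^{-2d-1}\le c_1(1/h_2-\xi)n^{-2\kappa}/M_1$ for some $\xi\in(0,1/h_2)$.

We quote only three textbook facts about splines [2].

* **(S1)** $0\le B_k\le1$, $L\ge l+1$, and $B_kB_{k'}=0$ when $|k-k'|>l$.
* **(S2)** $T_3|\eta|^2/L\le\int(\sum_k\eta_kB_k)^2\le T_4|\eta|^2/L$ for all $\eta\in\mathbb R^L$, with constants $T_3,T_4>0$.
* **(S3)** Every function with the smoothness in (C4) lies within $M_2L^{-d}$ of $\mathcal S$ in the supremum norm, for a constant $M_2$.

Every B-spline basis satisfies (S1). Facts (S2) and (S3) hold under the usual conventions of quasi-uniform knots and $l\ge r$, and [1] quotes them in the same form.

In (C7), $M_1$ may be any constant at least $(2+4K_1^2)M_2^2$. This includes the value $(3+8eK_1^2)M_2^2$ used in [1].

**Theorem 1** ([1, Theorem 1]). *Assume (C1)–(C6).*

*(a) If $n^{1-4\kappa}L^{-3}\to\infty$, then for every $c_2>0$ there are $c_3,c_4>0$ such that*
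$$P\Big(\max_{j}|\hat u_j-\tilde u_j|\ge c_2Ln^{-2\kappa}\Big)\le12pL\Big\{(2+L)e^{-c_3n^{1-4\kappa}L^{-3}}+3Le^{-c_4nL^{-3}}\Big\}.$$

*(b) If (C7) also holds and $\tau=c_1\xi Ln^{-2\kappa}/2$, then there are $c_6,c_7>0$ such that*
$$P\big(\mathcal M_*\not\subset\widehat{\mathcal M}_\tau\big)\le12sL\Big\{(2+L)e^{-c_6n^{1-4\kappa}L^{-3}}+3Le^{-c_7nL^{-3}}\Big\}.$$

## 2. Previous work and what is new

Sure independence screening is due to Fan and Lv [3]. Fan, Feng and Song [4] extended it to spline fits in additive models, and the proof in [1] follows their scheme.

That proof writes each fitted sum of squares as a quadratic form in an inverse sample Gram matrix. It expands the error of each form into three terms and bounds them separately. This requires tail bounds for the score vector, the Gram matrix, its smallest eigenvalue and the norm of its inverse. Seven lemmas are used, including two quoted Bernstein inequalities. It is the simplest earlier proof of Theorem 1 that I know.

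Related work treats other statistics or models. Song, Yi and Zou [5] and Cheng, Honda, Li and Peng [6] study spline screening for longitudinal data. Chang, Tang and Wu [7] use a local empirical likelihood. Han [8] studies goodness-of-fit screening in additive models. His exponents are $n^{1-2\kappa}/L$ for bounded loss derivatives and $n^{1-2\kappa}/L^2$ for sub-Gaussian ones.

We derive Theorem 1 from a single inequality. Put $N=(6l+10)L$.

**Theorem 2.** *Assume (C1), (C3), (C5) and (C6). There is a constant $c>0$ such that, for all $n$, $L$, $j$ and $0<t\le1$,*
$$P\Big(\big|\sqrt{\hat u_j}-\sqrt{\tilde u_j}\,\big|>t\Big)\le Ne^{-cnt^2/L}.$$

**Corollary 3.** *Theorem 1 holds without the growth condition in (a). Its two right-hand sides may be replaced by*
$$\text{(a)}\quad pN\exp\big(-c'\min\{Ln^{1-4\kappa},\,n/L\}\big),\qquad\qquad\text{(b)}\quad sN\exp\big(-c''n^{1-2\kappa}\big),$$
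*for constants $c',c''>0$.*

These bounds imply the original ones for every $n$. Indeed, $l\le L-1$ gives $N\le12L(2+L)$, and each of $Ln^{1-4\kappa}$, $n/L$ and $n^{1-2\kappa}$ is at least $n^{1-4\kappa}L^{-3}$.

The new step is to estimate $\sqrt{\hat u_j}$ as a distance. One event then controls both regressions, and no inverse matrix, sample eigenvalue or expansion of quadratic forms is needed. To my knowledge, Theorem 2 and Corollary 3 are also new for this statistic under these hypotheses.

The ingredients are classical. Treating spline least squares as a projection, and comparing the empirical and population inner products, is the viewpoint of Huang [9] and of Huang, Wu and Zhou [10]. The use of local support in that comparison is also standard.

## 3. Proof of Theorem 2

Fix $j$, and write $X=X_j$ and $B_k=B_k(W)$. Constants depend only on $l$ and on the constants in the hypotheses and in (S2). For a function $U$ of one observation, let $\Delta(U)$ be its sample mean minus its expectation.

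### Step 1. One scalar tail bound

Let $K=\max\{1,K_1,K_2,K_3\}$ and $Z=\max\{1,X^2,|Y|,|XY|\}$. For $x\ge1$, conditions (C5) and (C6) give
$$|X|\le Kx^{1/r_1},\qquad |m|\le Kx^{1/r_2},\qquad|\varepsilon|\le Kx^{1/r_3}$$
outside an event of conditional probability at most $3e^{1-x}$ given $W$. By the constraints on $r_1,r_2,r_3$, these three inequalities imply $Z\le2K^2x$. Thus $P(Z>2K^2x\mid W)\le3e^{1-x}$.

Set $\lambda_0=1/(4K^2)$. Integrating the tail bound gives
$$E[Z^2e^{\lambda_0Z}\mid W]\le\sigma^2$$
for a constant $\sigma\ge1$. In particular, $\|Y\|\le\sigma$ and $|E[X\mid W]|\le\sigma$.

Let $\mathcal U$ consist of the variables
$$B_kB_{k'},\quad B_kB_{k'}X,\quad B_kB_{k'}X^2\quad(0\le k'-k\le l),\qquad B_kY,\quad B_kXY.$$
There are at most $(3l+5)L=N/2$ of them. Each $U\in\mathcal U$ satisfies $|U|\le B_kZ\le Z$ for some $k$, and $EB_k^2\le T_2T_4/L$ by (C3) and (S2). Hence
$$E[U^2e^{\lambda_0|U|}]\le A/L,\qquad\text{where }A=\max\{\sigma^2T_2T_4,\ 1/\lambda_0\}.$$
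Since $e^x\le1+x+x^2e^{|x|}$, we obtain, for $|\lambda|\le\lambda_0$,
$$Ee^{\lambda U}\le1+\lambda EU+A\lambda^2/L\le\exp(\lambda EU+A\lambda^2/L).$$

Let $0<\rho\le1$. Markov's inequality with $\lambda=\pm\rho/(2A)$ gives $P(|\Delta(U)|>\rho/L)\le2e^{-n\rho^2/(4AL)}$. So, except with probability at most $Ne^{-n\rho^2/(4AL)}$,
$$|\Delta(U)|\le\rho/L\qquad\text{for all }U\in\mathcal U.\tag{1}$$
The rest of the proof is deterministic. Assume (1).

### Step 2. From the basis to all of $V_j$

Put $\mu=E[X\mid W]$. For real $a,b$,
$$v:=E[(a+bX)^2\mid W]\ge(a+b\mu)^2+h_1b^2.$$
Thus $|b|\le\sqrt{v/h_1}$ and $|a|\le\sqrt v+\sigma|b|$, so $a^2+b^2\le Cv$ for a constant $C$.

List $B_1,\dots,B_L,XB_1,\dots,XB_L$ as $q_1,\dots,q_{2L}$. Apply the last inequality to splines $a(W),b(W)$, take expectations, and use (C3) and (S2). With $\Gamma=\max\{1,C/(T_1T_3)\}$, this gives
$$|\theta|^2\le\Gamma L\|f\|^2\qquad\text{whenever }f=\sum_\nu\theta_\nu q_\nu.\tag{2}$$

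Each $Yq_\nu$ belongs to $\mathcal U$, and so does each nonzero product $q_\nu q_{\nu'}$. For a given $\nu$, at most $D=4l+2$ of these products are nonzero. Let $f,g\in V_j$ have coefficient vectors $\theta,\theta'$. By (1) and Cauchy–Schwarz,
$$|\Delta(fg)|\le\frac\rho L\sum_{q_\nu q_{\nu'}\not\equiv0}|\theta_\nu\theta'_{\nu'}|\le\frac{\rho D}{L}|\theta||\theta'|,\qquad|\Delta(Yg)|\le\frac\rho L\sqrt{2L}\,|\theta'|.$$
Put $\delta=D\Gamma\rho$. By (2), simultaneously for all $f,g\in V_j$,
$$|\Delta(fg)|\le\delta\|f\|\|g\|,\qquad|\Delta(Yg)|\le\delta\|g\|.\tag{3}$$
Taking $f=g$ and factoring the difference of squares gives
$$\big|\|g\|_n-\|g\|\big|\le\delta\|g\|.\tag{4}$$
These bounds are uniform, so they apply to functions whose coefficients depend on the sample. The coefficients are held fixed in population expectations.

### Step 3. The triangle inequality

Choose $\rho=t/(9\sigma D\Gamma)$, so that $\delta=t/(9\sigma)\le1/2$.

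Let $(f,\hat f)$ be either $(f_0,\hat f_0)$ or $(f_j,\hat f_j)$, and put $g=\hat f-f$. The normal equations say that $\langle Y-\hat f,g\rangle_n=0$ and $\langle Y-f,g\rangle=0$. Also $\|f\|\le\|Y\|\le\sigma$. By (3) and (4),
$$\|g\|_n^2=\langle Y-f,g\rangle_n=\Delta(Yg)-\Delta(fg)\le2\sigma\delta\|g\|\le4\sigma\delta\|g\|_n .$$
Hence $\|\hat f-f\|_n\le4\sigma\delta$ for both fits.

Since $V_0\subset V_j$, Pythagoras' theorem gives
$$\sqrt{\hat u_j}=\|\hat f_j-\hat f_0\|_n,\qquad\sqrt{\tilde u_j}=\|f_j-f_0\|\le\sigma.\tag{5}$$
The triangle inequality and (4) now yield
$$\big|\sqrt{\hat u_j}-\sqrt{\tilde u_j}\,\big|\le\|\hat f_j-f_j\|_n+\|\hat f_0-f_0\|_n+\delta\|f_j-f_0\|\le9\sigma\delta=t.$$
This proves Theorem 2, with $c=1/\{4A(9\sigma D\Gamma)^2\}$. $\square$

## 4. Proof of Corollary 3, and hence of Theorem 1

**Part (a).** Take $t=\min\{1,\ c_2Ln^{-2\kappa}/(4\sigma)\}$. If $|\sqrt{\hat u_j}-\sqrt{\tilde u_j}|\le t$, then (5) gives
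$$|\hat u_j-\tilde u_j|\le t(2\sigma+t)\le3\sigma t<c_2Ln^{-2\kappa}.$$
Apply Theorem 2 and sum over $j$, noting that
$$nt^2/L=\min\{n/L,\ c_2^2Ln^{1-4\kappa}/(16\sigma^2)\}.$$

**Part (b).** We may assume $\mathcal M_*\ne\emptyset$. Let $j\in\mathcal M_*$. We first bound $\tilde u_j$ from below by the usual approximation argument, as in [1, 4]. Put
$$F_j=a_j(W)+b_j(W)X_j=a_0(W)+b_j(W)\big(X_j-E[X_j\mid W]\big).$$
The last two summands are orthogonal, so (C1) and (C2) give
$$\|F_j\|^2-\|a_0\|^2=E\,\frac{\operatorname{Cov}(X_j,Y\mid W)^2}{\operatorname{Var}(X_j\mid W)}\ge\frac{c_1Ln^{-2\kappa}}{h_2}.$$

Given $W$, the residual $Y-F_j$ is orthogonal to $1$ and to $X_j$. Thus $f_j$ is also the projection of $F_j$ onto $V_j$. Likewise $f_0$ is the projection of $a_0$ onto $V_0$, so $\|f_0\|\le\|a_0\|$.

By (C5), $EX_j^2\le K_1^2\big(1+\int_1^\infty e^{1-x}dx\big)=2K_1^2$. Approximating $a_j$ and $b_j$ by (S3) therefore gives
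$$\|F_j\|^2-\|f_j\|^2=\min_{f\in V_j}\|F_j-f\|^2\le M_2^2L^{-2d}\,E(1+|X_j|)^2\le M_1L^{-2d}.$$
Combining these bounds with (C7),
$$\tilde u_j\ge c_1Ln^{-2\kappa}/h_2-M_1L^{-2d}\ge c_1\xi Ln^{-2\kappa}=2\tau.$$

In particular $\tau\le\sigma^2$ by (5), so Theorem 2 applies with $t=\sqrt\tau/(3\sigma)$. Except with probability at most $Ne^{-cnt^2/L}$,
$$\sqrt{\hat u_j}\ge\sqrt{2\tau}-\sqrt\tau/3>\sqrt\tau,$$
and so $j$ is selected. Since $nt^2/L=c_1\xi n^{1-2\kappa}/(18\sigma^2)$, summing over $j\in\mathcal M_*$ completes the proof. $\square$

## 5. Further consequences

**Weaker signals.** When $\mathcal M_*\neq\emptyset$, the bound $\tau\le\sigma^2$ forces $L=O(n^{2\kappa})$. Corollary 3(b) therefore gives sure screening whenever $\kappa<1/2$ and $\log s=o(n^{1-2\kappa})$. The growth condition of [1] is compatible with (C7) only when $\kappa<(2d+1)/(8d+10)<1/4$.

**The number of selected variables.** The companion result [1, Theorem 2] also follows quickly. Let $\Lambda$ be the largest eigenvalue of the population Gram matrix of the $pL$ variables $X_jB_k(W)$. This is a principal submatrix of the matrix $\Sigma$ in [1], so $\Lambda\le\lambda_{\max}(\Sigma)$. A size bound in terms of a $pL\times pL$ matrix also appears in the longitudinal setting of [6].

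**Corollary 4.** *Assume the hypotheses of Theorem 2, and let $\tau=c_5Ln^{-2\kappa}$ with $c_5>0$. Then*
$$|\widehat{\mathcal M}_\tau|\le(4\sigma^2\Gamma/c_5)\,n^{2\kappa}\Lambda,$$
*except with probability at most $pN\exp\big(-c\min\{c_5n^{1-2\kappa}/4,\ n/L\}\big)$.*

*Proof.* Let $\theta_{jk}$ be the coefficient of $X_jB_k$ in $f_j-f_0$, and put $S=\sum_j\tilde u_j$. By (2) and (5), $\sum_{j,k}\theta_{jk}^2\le\Gamma LS$. Since $Y-f_j\perp V_j$ and $Y-f_0\perp V_0$,
$$S=\sum_j\langle Y-f_0,f_j-f_0\rangle=\Big\langle Y-f_0,\sum_{j,k}\theta_{jk}X_jB_k\Big\rangle\le\sigma\sqrt{\Lambda\Gamma LS}.$$
Thus $S\le\sigma^2\Gamma L\Lambda$.

Apply Theorem 2 to every $j$ with $t=\min\{1,\sqrt\tau/2\}$. Outside an event of the stated probability, every selected $j$ has $\tilde u_j\ge\tau/4$. There are at most $4S/\tau$ such indices. $\square$
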